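\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Lie}{Lie}

\title{Transcendence of Developing Maps on Fujiki Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For any Fujiki manifold locally modelled on an almost homogeneous variety of a linear algebraic group, we prove an Ax--Schanuel inequality for the developing map along every analytic germ. Modulo a bundle with rationally connected fibers, the Zariski closure of any germ which is algebraic in the model is a family of subtori over a totally geodesic subvariety of a locally symmetric variety.
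\end{abstract}

\section{Introduction}

A projective variety $M$ locally modelled on an algebraic variety $X$ has two kinds of algebraic subvarieties: its own, and those seen in the charts. Three problems compare them, each containing the one before:
\begin{itemize}\itemsep=0pt
\item find the subvarieties of $M$ on which the developing map is finite valued,
\item describe the Zariski closure in $M$ of a piece of an algebraic subvariety of $X$,
\item bound from below the transcendence degree of the developing map along an arbitrary analytic germ in $M$.
\end{itemize}
The first is the subject of the main theorem of Biswas and McKay \cite[Theorem 1.1]{BM}, for homogeneous $X$. We treat all three. We also allow $X$ to be almost homogeneous, and $M$ to be a \emph{Fujiki manifold}, i.e., a connected compact complex manifold bimeromorphic to a K\"ahler manifold.

Our bound is the following number. Take a submersion $M'\to S$ whose fibers are complex tori, with $S$ compact and covered by a bounded symmetric domain $\Omega$. For an irreducible subvariety $Z'\subseteq M'$ with image $Z_S\subseteq S$, let
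\[
d(Z'):=d_S+d_F,
\]
where
\begin{itemize}\itemsep=0pt
\item $d_S$ is the dimension of the smallest totally geodesic complex submanifold of $\Omega$ containing an irreducible component of the preimage of $Z_S$,
\item $d_F$ is the dimension of the smallest translated subtorus containing an irreducible component of a general fiber of $Z'\to Z_S$.
\end{itemize}
So $d(Z')\ge\dim Z'$. Equality holds just when $Z_S$ is totally geodesic and the components of the general fiber are translated subtori; we then call $Z'$ \emph{special}.

\begin{Theorem}\label{main}
Suppose that
\begin{enumerate}\itemsep=0pt
\item[$(1)$] $G$ is a complex algebraic group acting faithfully, with a dense orbit, on a connected smooth algebraic variety $X$,
\item[$(2)$] $M$ is a Fujiki manifold,
\item[$(3)$] $M$ has an $(X,G)$-structure, with developing map $\dev$.
\end{enumerate}
Then some finite unramified covering of $M$, again called $M$, has a tower of holomorphic submersions
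\[
M\longrightarrow M'\longrightarrow M''\longrightarrow S
\]
in which
\begin{itemize}\itemsep=0pt
\item[\rm(a)] $M\to M'$ is a holomorphic fiber bundle with rationally connected, almost homogeneous fiber, and $M'$ is K\"ahler and locally modelled on a homogeneous space of $G$,
\item[\rm(b)] the fibers of $M'\to S$ are complex tori, and $S$ is covered by a bounded symmetric domain,
\item[\rm(c)] $M''=M'/A$ for a complex torus $A$ acting freely, and a holomorphic map from a connected compact complex space to $M$ has finite holonomy just when it lies in a fiber of $M\to M''$,
\item[\rm(d)] if $M$ is projective, then $M'\to S$ has a section and $M'=M''\times A$.
\end{itemize}
Suppose moreover that $G$ is linear. Then $A=0$. Take any connected, locally closed complex submanifold $V\subseteq M$ with a branch of $\dev$ on it, and let $Z'$ be the Zariski closure of its image in $M'$. Then
\begin{itemize}\itemsep=0pt
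\item[\rm(e)] the Zariski closure $\overline V\subseteq X\times M$ of the graph of $\dev|_V$ satisfies
\[
\dim\overline V\ \ge\ \dim V+d(Z'),
\]
\item[\rm(f)] if $\dev(V)$ lies in an algebraic subvariety of $X$ of dimension $\dim V$, then $Z'$ is special.
\end{itemize}
\end{Theorem}

Points count as tori and as bounded symmetric domains. Zariski closed subsets of $M$ are closed analytic subsets. Those of $X\times M$ are cut out by closed analytic subsets of $\overline X\times M$, for an algebraic compactification $\overline X$. For projective $M$ these are the usual notions.

Assertion (e) is the main result. If $V$ is open in a compact subvariety with finite holonomy, then $\dim\overline V=\dim V$. So for linear $G$, the group considered in the final theorem of \cite{BM}, the classification of developing subvarieties is the case $d=0$ of (e). Linearity is necessary for (e) and (f): take $M=X=G$ an abelian variety.

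\begin{Example}
Jahnke and Radloff \cite{JR} found flat projective structures on certain families of abelian varieties over compact Shimura curves. By \cite{BM}, only points of these $n$-folds develop to $\PP^n$. Theorem~\ref{main} applies to every germ of curve in them. If the germ is algebraic in the projective charts, for instance a line or a conic, its Zariski closure is a translated abelian subvariety of one fiber, or a family of such over the Shimura curve. If the germ is Zariski dense, the rational functions and the projective coordinates together have transcendence degree at least $n+1$ along it.
\end{Example}

\begin{Example}
The inequality is sharp. Let $M=S\times(\C^k/\Lambda)$, modelled on $\check\Omega\times\C^k$, where $\check\Omega$ is the compact dual of $\Omega$. Let $V$ be open in a product $Z$ of subvarieties of the two factors. Then $\dev(V)$ lies in an algebraic subvariety of dimension $d(Z)$, so equality holds in (e).
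\end{Example}

\begin{Example}
We cannot define $d_S$ using only totally geodesic submanifolds with closed image in $S$. The modular embedding \cite{CW} of the $(2,3,13)$ triangle group gives a map from a compact curve $B$ to an irreducible compact quotient $S_0$ of the bidisc. It lifts to $z\mapsto(z,\phi(z))$, with $\phi$ neither constant nor an automorphism. Its graph in $B\times S_0$ lies in just one totally geodesic complex surface, $\{z_0=z_1\}$, and that surface is dense in the threefold $B\times S_0$. Yet $\dim\overline V=3$ for $V$ open in this graph.
\end{Example}

\begin{Example}
Biswas and McKay conjectured that their theorem extends to Fujiki manifolds. Assertions (a)--(c) confirm this for the tower and for the developing subvarieties, but (d) needs projectivity. Take a curve $B$ of genus at least two and an elliptic curve $E$. Each flat principal $E$-bundle over $B$ is K\"ahler and is modelled on $\PP^1\times E$. If its class in $H^1(B,\mc O)/H^1(B,\pi_1E)$ is not torsion, it has no multisection. Then no finite unramified covering of it has a section or splits.
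\end{Example}

Several cases of (e) and (f) are known for the standard uniformizations. Inequality (e) is due to Ax \cite{Ax} for abelian varieties and to Mok, Pila and Tsimerman \cite{MPT} for Shimura varieties. For universal abelian varieties, Gao \cite{Gao} proved a finer version which also counts sections. Baldi and Ullmo \cite{BU} studied nonarithmetic ball quotients. For locally symmetric varieties, (f) is the hyperbolic Ax--Lindemann problem; see Ullmo and Yafaev \cite{UY}, Mok \cite{Mok}, and Chan and Mok \cite{CM}. The closest general result is that of Bl\'azquez-Sanz, Casale, Freitag and Nagloo \cite{BCFN}, who bound transcendence degrees for flat principal bundles with sparse Galois group, in terms of subvarieties on which that group drops. We use their method in Lemma~\ref{AS}. Here nothing is assumed about the holonomy, which need not be sparse, and the bound depends only on the tower. As for (b), McKay \cite{McK} classified the parabolic geometries, even curved ones, on varieties of general type.

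\section{The main ideas and techniques of the paper}

The Lie algebra of the Zariski closure of the holonomy is a local system of vector fields on $M$. Suppose that $M$ is not uniruled. An integral formula of Demailly, combined with a pluriharmonic metric, shows that the radical of this algebra is tangent to the Shafarevich fibration. So the semisimple quotient acts on the base, which has general type. Semistability of the tangent bundle forces its orbits there to be Hermitian symmetric. A second use of the integral formula shows that the base is a single orbit. This gives the tower.

Now take a germ $V$, and let $\mf h$ be the Lie algebra of the Zariski closure of the holonomy along the Zariski closure of $V$. The argument of \cite{BCFN} gives an ideal $\mf k\subseteq\mf h$, containing $[\mf h,\mf h]$, whose orbits have dimension at most $\dim\overline V-\dim V$. We must find $d_S+d_F$ directions in these orbits. The $d_S$ horizontal directions come from Hodge theory, once we have compared arbitrary projective structures on disc factors with the uniformizing ones. The $d_F$ vertical directions can lie outside $[\mf h,\mf h]$. We find them by showing that each torus fiber develops by the exponential map of a commutative linear group, and then taking residues.

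\section{Summary of the paper}

Section~\ref{review} fixes notation and states the theorems we quote. Sections~\ref{solvable} and~\ref{gentype} treat solvable and semisimple algebras of vector fields. Sections~\ref{shaf} and~\ref{rational} build the tower. Section~\ref{holonomy} computes holonomy along the fibers and along subvarieties of the base. Section~\ref{develop} finishes the proof of Theorem~\ref{main}.

\section{Review}\label{review}

\subsection{Structures and local actions}
An \emph{$(X,G)$-structure} on $M$ is a homomorphism $h\colon\pi_1M\to G$, the \emph{holonomy}, with an equivariant local biholomorphism $\dev\colon\wt M\to X$ from the universal covering.

A \emph{local action} of a finite-dimensional complex Lie algebra $\mf g$ on $M$ is a homomorphism $\pi_1M\to\operatorname{Aut}\mf g$, the \emph{monodromy}, with an equivariant Lie algebra morphism from $\mf g$ to the holomorphic vector fields on $\wt M$. It gives a map $\mc G\to TM$ from the flat bundle $\mc G$ with fiber $\mf g$. We write $\mf gx$ for its image at $x$. An $(X,G)$-structure gives a local action of $\Lie G$ with monodromy $\Ad\circ h$.

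We pass to finite unramified coverings freely. So we can assume that $G$ is connected and, by Selberg's lemma, that any given linear representation of $\pi_1M$ has torsion free image with connected Zariski closure.

\subsection{Theorems from complex geometry}
\begin{itemize}\itemsep=2pt
\item[(R1)] If a compact K\"ahler manifold is not uniruled, its canonical bundle is pseudoeffective \cite[Theorem 1.1]{Ou}, and so is the determinant of every torsion free quotient of its cotangent bundle \cite[Theorem 1.4]{CP}.
\item[(R2)] Take a representation $\rho$ of the fundamental group of a compact K\"ahler manifold $M$, with torsion free image Zariski dense in a semisimple group. There is a holomorphic map with connected fibers from $M$ onto a normal projective variety of general type, contracting a connected compact subspace $Z$ just when $\rho(\pi_1Z)$ is trivial \cite[Th\'eor\`eme 1]{CCE}. This \emph{Shafarevich fibration} also exists for Fujiki $M$, since on a K\"ahler modification it contracts the fibers over $M$.
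\item[(R3)] An irreducible flat bundle on a compact K\"ahler manifold has a pluriharmonic metric \cite{Cor,S92}. The logarithm of the norm of a vector is convex on the space of metrics, so $\log|u|$ is plurisubharmonic for each flat local section $u$.
\item[(R4)] A variety of general type has a canonical model \cite{BCHM}, whose tangent sheaf is semistable for the canonical polarization \cite{Gue}.
\item[(R5)] On a compact K\"ahler manifold, polystable systems of Hodge bundles with vanishing Chern classes correspond to polarized variations of Hodge structure, and likewise for principal systems \cite[Section 8]{S88}.
\item[(R6)] A Fujiki manifold has an almost holomorphic fibration with rationally connected, hence simply connected, general fiber and non-uniruled base \cite{Cam,GHS}. The irreducible components of its cycle space are compact \cite{Fuj}.
\item[(R7)] Reduced complex spaces have resolutions of singularities compatible with local isomorphisms \cite{Wlo}. So local flows, and local actions, lift to them.
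\end{itemize}

\subsection{Triangular bundles}
Call a holomorphic vector bundle on a Fujiki manifold \emph{triangular} if it has a filtration by subbundles whose quotients are line bundles with zero real first Chern class. Such line bundles are unitary flat, so their nonzero sections have no zeros. By Lie's theorem, a flat bundle with monodromy in a connected solvable group is triangular.

\begin{Lemma}\label{tri}
Take a map $\mc B\to\mc Q$ of vector bundles on a Fujiki manifold, with $\mc B$ triangular.
\begin{enumerate}\itemsep=0pt
\item[$(1)$] If $\mc Q$ is triangular, the map has constant rank and triangular kernel.
\item[$(2)$] If the map is generically onto and $\det\mc Q^*$ is pseudoeffective, then it is onto and $\mc Q$ is triangular.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The first line $L$ of $\mc B$ maps either to zero, or isomorphically to a graded piece of $\mc Q$. Apply induction to $\mc B/L\to\mc Q$ or to $\mc B/L\to\mc Q/L$.

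(2) Let $L_1,\dots,L_q$ be the graded pieces of $\mc B$ at which the generic rank of the image jumps. We get a nonzero map $L_1\otimes\dots\otimes L_q\to\det\mc Q$. The negative of its zero divisor is pseudoeffective, so that divisor is empty. Hence the images of the filtration of $\mc B$ are subbundles of $\mc Q$, with quotients $L_j$.
\end{proof}

\section{Solvable local actions}\label{solvable}

In this section, we show that solvable local actions are tangent to every map to a variety of general type. The integral formula is Demailly's \cite{Dem02}.

\begin{Lemma}\label{vertical}
Take a non-uniruled Fujiki manifold $M$, a dominant meromorphic map $f\colon M\dashrightarrow Y$ to a smooth projective variety of general type, and a possibly singular foliation $\mc F\subseteq TM$. Take a flat bundle $\mc U$ and a Hermitian line bundle $N$ whose curvature vanishes on the leaves. Suppose that some nonzero section $u$ of $\det\mc F\otimes N\otimes\mc U$ spans a line in $\mc U$ which is parallel along the general leaf. Then $\mc F\subseteq\ker df$.
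\end{Lemma}

\begin{proof}
Take a modification $\wh M\to M$ with a K\"ahler form $\omega$, on which $f$ is holomorphic. Apply (R1) to the quotient of $\Omega^1_{\wh M}$ by the saturation of $f^*\Omega^1_Y$: the bundle $K_{\wh M}-f^*K_Y$ is pseudoeffective. Since $K_Y$ is big, $K_{\wh M}$ has a singular metric with curvature at least $f^*\eta$, for some K\"ahler form $\eta$ on $Y$. This induces a metric $e^{-\varphi}$ on $K_M$ with $\varphi$ plurisubharmonic. Pulled back to $\wh M$, it satisfies $i\partial\bar\partial\varphi\ge f^*\eta$ off the exceptional locus, and hence everywhere.

Project $u$ to the first irreducible subquotient of $\mc U$ in which it is nonzero. So we can assume that $\mc U$ is irreducible, with the metric of (R3) on $\wh M$. Let $r\ge1$ be the rank of $\mc F$ and $q$ its corank. Take local generators $\xi,e,\kappa$ of $\det\mc F,N,K_M$, with $|\kappa|^2=e^{-\varphi}$. Write $u=\xi\otimes e\otimes u_0$, and let $\phi$ be the holomorphic $q$-form $\iota_\xi\kappa$. Then
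\[
\Theta:=e^{\varphi}|e|^2|u_0|^2\,i^{q^2}\phi\wedge\bar\phi
\]
is a globally defined positive form on $\wh M$ with bounded coefficients. For any smooth real function $\psi$,
\[
i\partial\bar\partial\big(e^\psi i^{q^2}\phi\wedge\bar\phi\big)
=e^\psi\,i\partial\bar\partial\psi\wedge i^{q^2}\phi\wedge\bar\phi+e^\psi i^{(q+1)^2}D\phi\wedge\overline{D\phi},
\qquad D\phi:=\partial\phi+\partial\psi\wedge\phi.
\]
The last term is positive. The first involves only the restriction of $i\partial\bar\partial\psi$ to the leaves. On a general leaf, $u_0$ is a holomorphic multiple of a flat section, so $\log(|u_0|^2+\varepsilon)$ is plurisubharmonic there. Locally choose smooth $\varphi_\varepsilon\downarrow\varphi$ with $i\partial\bar\partial\varphi_\varepsilon\ge f^*\eta$, and take $\psi=\varphi_\varepsilon+\log|e|^2+\log(|u_0|^2+\varepsilon)$. In the limit,
\[
i\partial\bar\partial\Theta\wedge\omega^{r-1}\ge f^*\eta\wedge\Theta\wedge\omega^{r-1}\ge0
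\]
as currents. The left side has integral zero. So $f^*\eta$ vanishes on $\mc F$.
\end{proof}

\begin{Corollary}\label{solv}
For $M$ and $f$ as above, every local action of a solvable Lie algebra $\mf r$ on $M$ is tangent to the fibers of $f$.
\end{Corollary}

\begin{proof}
We can assume that the monodromy has connected Zariski closure. Let $\mc F$ be the foliation by orbits, of rank $r$. The $r$-th exterior power of the action is a nonzero section $u$ of $\det\mc F\otimes\Lambda^r\mc R^*$, where $\mc R$ is the flat bundle of $\mf r$. Its direction $[u]\colon\wt M\dashrightarrow\PP(\Lambda^r\mf r^*)$ records the stabilizer, so is $\mf r$-equivariant. Project to a subquotient $U$, irreducible under $\mf r$ and the monodromy together, in which $u$ is nonzero. By Lie's theorem, $\mf r$ has a common eigenvector in $U$. The connected closure of the monodromy permutes the finitely many common eigenspaces, so preserves each. Hence $\mf r$ acts on $U$ by scalars, and $[u]$ is constant on orbits. Apply Lemma~\ref{vertical}.
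\end{proof}

\section{Semisimple local actions in general type}\label{gentype}

In this section, we identify the orbits of a semisimple local action on a variety of general type. Nadel \cite{Nad} used semistability in a similar way, for complete vector fields.

\begin{Proposition}\label{symm}
Take a smooth projective variety $Y$ of general type and a local action on it of a semisimple Lie algebra $\mf l$, with inner monodromy. There are a bounded symmetric domain $\Omega$, an action of $\mf l$ on its compact dual $\check\Omega$, and $\pi_1Y$-equivariant holomorphic submersions
\[
p\colon\wt Y\to\Omega,\qquad\sigma\colon\wt Y\to\check\Omega
\]
with $\ker dp=\ker d\sigma$. The map $\sigma$ is $\mf l$-equivariant, $\mf l$ is transitive on $\check\Omega$, and each $y$ has the same stabilizer in $\mf l$ as $\sigma(y)$.
\end{Proposition}

\begin{proof}
Take a simple factor $\mf s$ acting nontrivially, with flat bundle $\mc S$. Measure slopes on a general complete intersection curve in the canonical model. By (R4), $TY$ is semistable of negative slope and $\operatorname{End}TY$ is semistable of slope zero. The Harder--Narasimhan filtration of $\mc S$ respects the bracket and is self-dual for the Killing form. So at a general point, $\mc S^{\ge0}$ is a parabolic subalgebra $\mf q$ and $\mc S^{>0}$ is its nilradical $\mf q^\perp$, as in \cite[Section 10]{AB}.

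The map $\mc S^{\ge0}\to TY$ is zero. So the stabilizer $\mf p\ne\mf s$ of that point contains $\mf q$, and is parabolic. The linear isotropy action $\mc S^{>0}\to\operatorname{End}TY$ is also zero. Hence $[\mf q^\perp,\mf s]\subseteq\mf p$, i.e., $[\mf q^\perp,\mf p^\perp]=0$. The nilradical $\mf p^\perp$ contains its own centralizer and lies in $\mf q^\perp$. Therefore $\mf q=\mf p$ and $\mf p^\perp$ is abelian. So $\mf p$ is maximal parabolic, $\mf p^\perp$ is an irreducible $\mf p$-module, and the conjugates of $\mf p$ form an irreducible compact Hermitian symmetric space $\check\Omega$. The Harder--Narasimhan filtration has just three quotients $\mc S_1,\mc S_0,\mc S_{-1}$, of slopes $a,0,-a$ with $a>0$.

By compactness of $\check\Omega$, every stabilizer contains a conjugate of $\mf p$. None equals $\mf s$. Indeed, averaging over a compact form linearizes the action near a fixed point, and in a linear representation a vector killed by a parabolic subalgebra is killed by $\mf s$; so the action would be trivial. Thus the stabilizers define an equivariant submersion $\sigma\colon\wt Y\to\check\Omega$, and the three quotients are vector bundles on $Y$. With $\theta=d\sigma\colon TY\to\mc S_{-1}$, they form a system of Hodge bundles $\gr\mc S$. Its Chern classes vanish, as $\mc S$ is flat.

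We check stability. A proper nonzero graded subsheaf invariant under $\theta$ has general fiber a graded subspace $W\subset\mf s$ with $[\mf s_{-1},W]\subseteq W$. Its degree is at most $a(\dim W_1-\dim W_{-1})$. Use the Hermitian form of a compact real form adapted to the grading. Let $\pi$ be the orthogonal projection to $W$, and let $e_j$ be an orthonormal basis of $\mf s_{-1}$, acting by brackets. Then $\sum[e_j^*,e_j]$ is a positive multiple of the grading operator, and
\[
\sum\operatorname{tr}\big(\pi[e_j^*,e_j]\big)=-\sum\|\pi e_j(1-\pi)\|^2.
\]
This vanishes only if $W$ is also invariant under all $e_j^*$, and so is an ideal. Hence $\dim W_1<\dim W_{-1}$, and the degree is negative.

Pull back to a smooth model dominating both $Y$ and its canonical model. There $\gr\mc S$ is stable for a nef and big class. It stays stable for nearby ample classes, since these negative degrees are integers and all mixed degrees of subsheaves are bounded above. By (R5), there is an equivariant holomorphic map $p$ to the domain $\Omega$ dual to $\check\Omega$, with differential identified with $\theta$. Being bounded, $p$ descends to $\wt Y$.

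Finally, take the product of these maps over the simple factors which act nontrivially. Each factor preserves the stabilizers in the others, so the product $\sigma$ is $\mf l$-equivariant. The remaining assertions follow.
\end{proof}

\section{Applying the Shafarevich fibration}\label{shaf}

In this section, we build the tower in the absence of uniruling. Take a connected algebraic group $G$ and a local action of $\mf g=\Lie G$ with monodromy in $\Ad G$. Let $\Gamma$ be the Zariski closure of the monodromy, assumed connected. Let $\mf g_1\subseteq\mf g$ be the preimage of $\Lie\Gamma$, let $\mf r$ be its radical, and let $\mf l=\mf g_1/\mf r$.

\begin{Theorem}\label{minimal}
Suppose that such a local action on a non-uniruled Fujiki manifold $M$ is transitive at some point. Then it is transitive at every point. After a finite unramified covering, $M$ is K\"ahler and has a submersion to a compact quotient $S$ of a bounded symmetric domain $\Omega$, with complex tori as fibers. The action of $\mf g_1$ projects to an action of $\mf l$ on $\Omega$. This is pulled back from a transitive action on $\check\Omega$ by an equivariant local biholomorphism $\sigma\colon\Omega\to\check\Omega$.
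\end{Theorem}

\begin{proof}
Let $f\colon M\to Y_0$ be the Shafarevich fibration of the monodromy modulo the radical of $\Gamma$. By Corollary~\ref{solv}, $\mf r$ is tangent to its fibers. The monodromy on $\mf l$ is trivial near each fiber. So $\mf l$ acts by derivations on $f_*\mc O_M=\mc O_{Y_0}$, and by (R7) acts locally on a resolution $Y$ of $Y_0$. Take $p$ and $\sigma$ from Proposition~\ref{symm}. The map $M\dashrightarrow Y$ is holomorphic outside codimension two, so $p$ induces a holomorphic map $p\colon\wt M\to\Omega$. Its level sets are those of the induced map $\sigma$.

Take a general fiber $F$ of $f$, on which $K_M$ is pseudoeffective. The monodromy of $F$ lies in the radical of $\Gamma$, so $\mc G|_F$ is triangular. By Lemma~\ref{tri}, $\mc G\to TM$ is onto along $F$ and $TM|_F$ is triangular. The normal bundle of $F$ is trivial, so $TF$ is triangular. A Fujiki manifold with nef tangent bundle is K\"ahler \cite{Dem92}. Since $c_1(F)=c_2(F)=0$, Yau's theorem shows that $F$ is finitely covered by a torus.

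Let $n=\dim M$. The top exterior power of the action is a nonzero map $K_M\to\Lambda^n\mc G^*$. Project it to a nonzero map $u\colon K_M\to\mc U$, where $U$ is an irreducible subquotient of the $\Gamma$-module $\Lambda^n\mf g^*$. The direction $[u]\colon\wt M\dashrightarrow\PP(U)$ is $\mf g_1$-equivariant. The radical of $\Gamma$ acts on $U$ by scalars, and $c_1(K_M|_F)=0$, so $[u]$ is constant on $F$. Hence at a general point $x$, the stabilizer in $\mf l$ of $f(x)$ fixes $[u(x)]$. This stabilizer is the parabolic subalgebra of $\sigma(x)$, which fixes just one line in $U$. So $[u]$ is constant on the leaves of $\mc F:=\ker dp$.

Let $Q$ be the Hermitian bundle on $M$ induced by $T\Omega$. Wherever $M\dashrightarrow Y$ is holomorphic, $\mf g_1$ maps onto $Q$. So $K_M^{-1}=\det\mc F\otimes\det Q$, and the curvature of $\det Q$ vanishes on the leaves. By Lemma~\ref{vertical}, $\mc F\subseteq\ker df$. Hence $\dim Y=\dim\Omega$. The equivariant local biholomorphism $p\colon\wt Y\to\Omega$ is then a covering map, as $Y$ is compact. So $S:=Y$ is covered by $\Omega$, and $M\to S$ is holomorphic.

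Since $\mf g_1$ is transitive on $S$, the map $M\to S$ is a submersion. The set of points where $\mf g$ is not transitive is analytic and $\mf g_1$-invariant. If nonempty, it would map onto $S$. It misses $F$, so it is empty.

As $S$ is aspherical, $\pi_1F$ is a normal subgroup of $\pi_1M$, and so is its lattice of translations $\Lambda$. The finite group $\pi_1F/\Lambda$ acts faithfully on $\Lambda/3\Lambda$. Pass to the covering defined by the kernel of $\pi_1M\to\operatorname{GL}(\Lambda/3\Lambda)$, and take the Stein factorization. Now one fiber is a torus, so all are \cite{Cat}. The class of a K\"ahler current on $M$ restricts to a K\"ahler class on a general fiber. It is then nondegenerate of type $(1,1)$ on every fiber, and so positive by continuity. Adding a large K\"ahler class from $S$ gives a K\"ahler class on $M$.
\end{proof}

\section{Rational curves}\label{rational}

\begin{proof}[Proof of Theorem~\ref{main}{\rm(a), (b)}]
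Assume that $G$ is connected and the monodromy is torsion free. Take the fibration of (R6). Its general fibers lift to $\wt M$, and the lifts form a dense open subset of one irreducible component $\wt B$ of the space of compact cycles of $\wt M$. Local flows move compact cycles, so $\mf g$ acts on $\wt B$. The group $\pi_1M$ acts properly discontinuously on $\wt B$. The cycles in $\wt B$ are connected and of bounded volume, hence of bounded diameter, so $\wt B/\pi_1M$ is compact by Bishop's theorem. The finite stabilizers act trivially on $\mf g$. So the local action descends to $\wt B/\pi_1M$, and lifts to a resolution $M'$.

The Fujiki manifold $M'$ is not uniruled, and $\mf g$ is transitive at its general point. Apply Theorem~\ref{minimal} to get (b). As $M'$ now has no rational curves, $M\to M'$ is holomorphic. The fields of $\mf g$ are single valued near each fiber, and span $TM'$. So their flows trivialize $M\to M'$ locally. Those tangent to a fiber $R$ have an open orbit in $R$.

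Since $R$ is simply connected, $\pi_1M=\pi_1M'$. Each $b\in\wt M'$ gives a compact, hence algebraic, subvariety $\dev(R_b)\subseteq X$. By the same flows, these subvarieties form part of one $G$-orbit $X'=G/G_R$. The Lie algebra of the stabilizer of $\dev(R_b)$ is the stabilizer of $b$ in $\mf g$. So $b\mapsto\dev(R_b)$ is the developing map of an $(X',G)$-structure on $M'$, proving (a).
\end{proof}

\section{Holonomy in the tower}\label{holonomy}

\subsection{Along the fibers}
Suppose that $G$ is linear. In this subsection only $M'$ matters, so we replace $G$ by its quotient acting faithfully on $X'$. Take a fiber $F$ of $M'\to S$, with lattice $\Lambda\subseteq\pi_1M'$, and a point $x\in\wt F$. Let $C$ be the identity component of the Zariski closure of $h(\Lambda)$. It is commutative, so its Lie algebra is a sum $\mf c=\mf c_s\oplus\mf c_u$ of semisimple and nilpotent parts. Since $\Lambda$ is normal, $\mf c$ acts locally on $M'$. By Corollary~\ref{solv} it is tangent to the fibers. It commutes with $\Lambda$, so acts on each fiber by translations. When $S$ is a point, the next lemma amounts to the translation invariance proved in \cite{BD}.

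\begin{Lemma}\label{log}
On a finite index subgroup of $\Lambda$ there is an additive map $\Phi$ to $\mf c$ so that $h(\lambda)=\exp\Phi(\lambda)$, and the field $\Phi(\lambda)$ has value $\lambda\in T_xF$. Its $\mf c_s$-component extends to a complex linear map on $T_xF$. If $T\subseteq F$ is a subtorus and $\Lambda_T$ is a sufficiently small finite index subgroup of its lattice, then $\Phi(\Lambda_T)$ lies in the Lie algebra of the Zariski closure of $h(\Lambda_T)$.
\end{Lemma}

\begin{proof}
We first show that $\mf c$ spans $TF$. Embed $X'$ equivariantly in some $\PP(U)$, by Chevalley's theorem. The developing map gives a line subbundle $L$ of the flat bundle $\mc U$. On $F$, the bundles $\mc U$, $\mc G$ and $TM'$ are triangular. By Lemma~\ref{tri}, so is the bundle of stabilizers $\mc H=\ker(\mc G\to TM')$. It acts on $L$ through a character $\chi\colon\mc H\to\mc O$. The $\chi$-eigenbundle $\mc U_\chi$ is the kernel of a map $\mc U\to\mc H^*\otimes\mc U$, so is triangular too. It is associated to a module of the stabilizer group, whose identity component acts by the same scalars as on $L$. So
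\[
0=c_1(\mc U_\chi)=(\operatorname{rank}\mc U_\chi)\,c_1(L|_F).
\]
The group $C$ preserves the Zariski closure of the developed image of $\wt F$. As $C$ is connected and solvable, each $C$-invariant rational function on that closure is a ratio of two semi-invariants of the same degree and weight. On a finite covering of $F$, these are sections of one line bundle with $c_1=0$, so they are proportional. By Rosenlicht's theorem, $C$ has an open orbit in that closure. Hence $\mf c$ spans $TF$.

A field in the stabilizer $\mf c_x$ is tangent to all fibers and vanishes on $F$, so has nilpotent linear part at $x$. An algebraic torus in the stabilizer $C_x$ therefore acts trivially on $T_xM'$, hence on $X'$. So $\mf c_x\subseteq\mf c_u$, and
\[
T_xF=\mf c_s\oplus(\mf c_u/\mf c_x).
\]
If $c\in\mf c$ has value $\lambda\in\Lambda$, then $\exp c$ and $h(\lambda)$ agree at the developed image of $x$. The unipotent group $\exp\mf c_x$ has finite index in $C_x$. So on a finite index subgroup of $\Lambda$ there is a unique such $c=\Phi(\lambda)$ with $\exp c=h(\lambda)$. Its $\mf c_s$-component is the projection of $\lambda$.

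The Zariski closure of $h(\Lambda_T)$ is the product of its unipotent and diagonalizable parts. The Lie algebra of the first contains the $\mf c_u$-components of $\Phi(\Lambda_T)$. A character of $C$ trivial on the second gives a complex linear form on $\Lie T$ which is imaginary on $\Lambda_T$, hence zero. This proves the last assertion.
\end{proof}

\subsection{Along the base}

The map $\sigma\colon\Omega\to\check\Omega$ need not be the Borel embedding: on a curve, it can come from any projective structure. Nevertheless, its monodromy has large orbits.

\begin{Lemma}\label{base}
Take a holomorphic map from a connected compact K\"ahler manifold $Z$ to $S$. Let $d_S$ be the dimension of the smallest totally geodesic complex submanifold of $\Omega$ containing the image of $\wt Z$. Let $\mf m$ be the Lie algebra of the Zariski closure of the monodromy of $\sigma$ along $Z$. Then $\dim[\mf m,\mf m]y\ge d_S$ at every point $y$ of the image of $\wt Z$ in $\check\Omega$.
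\end{Lemma}

\begin{proof}
Pass to a finite covering of $Z$, so that all Zariski closures are connected. Each irreducible factor $\Omega_i$ of $\Omega$ gives two flat Lie algebra bundles on $S$: the bundle $\mc S_i$ of $\sigma$, and the uniformizing variation of Hodge structure $\mc S_i^0$. By the proof of Proposition~\ref{symm}, they have the same graded Higgs bundle.

Consider first the uniformizing variation on $Z$, with monodromy algebra $\mf m^0$. By semisimplicity and the theorem of the fixed part \cite{S92}, $\mf m^0$ is reductive and is a real subvariation. The Higgs field kills all tensors invariant under $\mf m^0$, so takes values in $\mf m^0$. Hence $\wt Z$ maps into one orbit of the real form of $\mf m^0$. This orbit is a totally geodesic complex submanifold, of dimension $\dim\mf m^0_{-1}$. The center of $\mf m^0$ has no nilpotent elements, so lies in degree zero. Thus the orbits of $[\mf m^0,\mf m^0]$ along $\wt Z$ have dimension $\dim\mf m^0_{-1}\ge d_S$.

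If $\Omega_i$ is not a disc, then $\mc S_i\cong\mc S_i^0$ as filtered flat Lie algebra bundles. Indeed, the successive obstructions to lifting the isomorphism of graded objects lie in the first hypercohomology of the Higgs complex. This is $H^1(S,\mc S_i^0)$ \cite{S92}, which vanishes by Weil's rigidity theorem \cite{Weil}. (Compare Klingler \cite{Kli}.) So $\mf m$ and $\mf m^0$ have the same projection $\mf m'$ to these factors.

A disc factor on which $\wt Z$ is constant contributes nothing to either derived algebra, and we discard it. For each remaining disc factor, $\mc S_i|_Z$ has line bundle quotients of positive, zero and negative degree. So its filtration is its Harder--Narasimhan filtration, and it is not triangular. Hence $\mf m$ maps onto the corresponding $\mf{sl}_2$. By Goursat's lemma,
\[
\mf m\cong\mf m'\oplus\mf{sl}_2^{\oplus a},
\]
where $a$ counts the isomorphism classes of those flat bundles $\mc S_i|_Z$ which are not isomorphic to the flat bundle of an ideal of $\mf m'$. Likewise $\mf m^0\cong\mf m'\oplus\mf{sl}_2^{\oplus a_0}$. The additional summands act on disjoint sets of projective lines. Therefore
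\[
\dim[\mf m,\mf m]y\ge\dim\mf m'_{-1}+a,\qquad\dim\mf m^0_{-1}=\dim\mf m'_{-1}+a_0.
\]

It remains to see that $a\ge a_0$. Suppose that $\mc S_i|_Z$ is isomorphic to $\mc S_j|_Z$, or to an ideal of $\mf m'$. In the second case, the ideal is a nonunitary subvariation of rank three, so its Hodge filtration is also its Harder--Narasimhan filtration. In both cases the isomorphism preserves filtrations, and so identifies the graded Higgs bundles. By (R5), $\mc S_i^0|_Z$ is isomorphic to $\mc S_j^0|_Z$, or to the same ideal. Hence $a\ge a_0$.
\end{proof}

\section{Which subvarieties develop, and how far the others are from developing}\label{develop}

\subsection{Finite holonomy}

\begin{proof}[Proof of Theorem~\ref{main}{\rm(c), (d)}]
In the translation group of each fiber $F_s$ of $M'\to S$, let $A_s$ be the largest subtorus whose lattice has finite holonomy. The monodromy on $\mf g$ is torsion free, so $\mf g_1$ is single valued near an orbit of $A_s$. Its flows carry that orbit biholomorphically into every nearby fiber, keeping its lattice. So this sublattice is a constant Hodge substructure near $s$, and hence on all of $\Omega$. It follows that $A_s\subseteq A_t$ for all $s,t\in\Omega$, so these tori are all equal. The group $\pi_1S$ acts on this one torus $A$ preserving a K\"ahler class, hence through a finite group. After a finite covering of $S$, the torus $A$ acts freely on $M'$. Let $M''=M'/A$. The fibers of $M\to M''$ have fundamental group $\pi_1A$, and so have finite holonomy.

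Conversely, take $Z\to M$ with finite holonomy, $Z$ connected and compact. After a finite covering of $Z$, the holonomy is trivial and $\sigma$ gives a map $Z\to\check\Omega$. So the ample bundle $K_S$ pulls back to a bundle on $Z$ with globally generated dual. Hence $Z$ maps into one fiber $F_s$. Let $\Lambda_Z$ be the image of $\pi_1Z$ in $\pi_1F_s$. Real linear functions vanishing on $\Lambda_Z$ give pluriharmonic functions on $Z$, which are constant. So the image of $Z$ lies in a translate of the compact real torus spanned by $\Lambda_Z$. The complex subtorus generated by its differences lies in that real torus, so has finite holonomy, so lies in $A_s$. This proves (c).

If $M$ is projective, then $M'$ is K\"ahler and Moishezon, so has an ample bundle $L$. Let $J\to S$ be the abelian scheme of translations, and $t_x\colon J_s\to F_s$ the isomorphism taking $0$ to $x$. The map $x\mapsto t_x^*L\otimes[-1]^*t_x^*L^{-1}$ is a finite unramified covering of the dual of $J$. The preimage of zero is an unramified multisection, so $M'=J$ after a finite covering of $S$. By Poincar\'e reducibility, a further finite covering is the product of $A$ with an abelian scheme. This proves (d).
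\end{proof}

\subsection{Closures of horizontal germs}

Take a connected compact complex manifold $Z$ and a homomorphism $h\colon\pi_1Z\to H$ with Zariski dense image in a connected linear algebraic group. Let
\[
P=(\wt Z\times H)/\pi_1Z,\qquad\gamma(z,g)=(\gamma z,h(\gamma)g).
\]
The form $\omega=g^{-1}dg$ descends to $P$. Compactify $P$ using an equivariant projective completion of $H$; then $\omega$ is meromorphic. The following argument is from \cite{BCFN}.

\begin{Lemma}\label{AS}
Take a small connected complex submanifold $V\subseteq\wt Z$ with Zariski dense image in $Z$. Let $W\subseteq P$ be the Zariski closure of $V\times\{1\}$. There is an ideal $\mf k\subseteq\mf h$, containing $[\mf h,\mf h]$, so that $\omega(T_wW)=\mf k$ for all $w$ in a dense Zariski open subset of $W$.
\end{Lemma}

\begin{proof}
Work where $W$ is smooth and $\omega|_W$ has maximal rank. There the locally defined map $g\colon W\to H$ is a submersion onto a submanifold. So $\omega(T_wW)$ depends locally only on $g(w)$, and is constant on an open piece of $V\times\{1\}$. This piece is Zariski dense in $W$, and $w\mapsto\omega(T_wW)$ is a meromorphic map to a Grassmannian. Hence it is a constant $\mf k$. By the Maurer--Cartan equation, $\mf k$ is a subalgebra.

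Let $K$ be the smallest algebraic subgroup with Lie algebra containing $\mf k$. The image of $W$ in $P/K$ is horizontal and dominates $Z$, so its Zariski closure is generically finite over $Z$. Thus $\pi_1Z$ has a finite orbit in $H/K$, and $K=H$. By Chevalley's theorem, $[\mf h,\mf h]=[\mf k,\mf k]\subseteq\mf k$.
\end{proof}

\subsection{The inequality}

\begin{proof}[Proof of Theorem~\ref{main}{\rm(e), (f)}]
Replacing $V$ by a connected open subset changes no Zariski closure. Let $Z_0\subseteq M$ be the Zariski closure of $V$. Let $Z$ be a finite unramified covering of a K\"ahler resolution of $Z_0$, on which the holonomy has connected Zariski closure $H$. Lift $V$ to $\wt Z$, and take $W$ and $\mf k$ from Lemma~\ref{AS}. The map
\[
\delta\colon P\to X\times M,\qquad(z,g)\mapsto\big(g^{-1}\dev(z),z\big),
\]
is meromorphic on the compactifications. It takes $V\times\{1\}$ to the graph of $\dev|_V$, so takes $W$ into $\overline V$.

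Take a general point $x\in V$, with image $x'\in M'$, and identify the tangent spaces of $M$ and $X$ by $\dev$. Subtracting the two components of $d\delta$ gives a linear map
\begin{equation}\label{diff}
T_{(x,1)}W\longrightarrow T_xM,\qquad v\longmapsto\omega(v)x.
\end{equation}
It has image $\mf kx$ and vanishes on $T_xV$, on which $d\delta$ is injective. Hence
\begin{equation}\label{first}
\dim\overline V\ge\dim V+\dim\mf kx\ge\dim V+\dim\mf kx'.
\end{equation}
Under the hypothesis of (f), the first component of $d\delta$ lies in $T_xV$, and the second in $T_xZ_0$. So \eqref{diff} gives $\mf kx\subseteq T_xZ_0$, and
\begin{equation}\label{second}
\dim Z'\ge\dim\mf kx'.
\end{equation}
Both (e) and (f) therefore follow from the inequality $\dim\mf kx'\ge d_S+d_F$. Since $\mf k$ is an ideal, it defines a flat bundle on $Z$ mapping to the pullback of $TM'$. As $V$ is Zariski dense, it suffices to bound the rank of this map at a general point of $Z$.

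We have $\mf h\subseteq\mf g_1$ and $\mf k\supseteq[\mf h,\mf h]$. By Lemma~\ref{base}, the image of $\mf kx'$ in $TS$ has dimension at least $d_S$. Let $Z_s$ be a component of a general fiber of $Z\to S$, and let $T$ be the subtorus generated by differences of points of its image in $F_s$. So $\dim T=d_F$. We will show that $\mf kx'$ contains $\Lie T$.

Replace $G$, $H$, $P$, $W$ and $\mf k$ by their images modulo the kernel of the action on $X'$. The Albanese torus of $Z_s$ maps onto $T$, so the image $\Lambda_T$ of $\pi_1Z_s$ has finite index in the lattice of $T$. After a finite covering of $Z_s$, Lemma~\ref{log} gives $\Phi\colon\Lambda_T\to\mf h$, whose values at $x'$ span $\Lie T$. So we need only show that each linear form $\ell$ on $\mf h$ vanishing on $\mf k$ vanishes on $\Phi(\Lambda_T)$.

Such a form factors through the Lie algebra of $H/[H,H]=(\C^\times)^a\times\C^b$. In coordinates $(g_j,y_k)$ on this group,
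\[
\ell\circ\omega=\sum c_j\,d\log g_j+\sum b_k\,dy_k .
\]
By Lemma~\ref{log}, $g_j(h(\lambda))=e^{\alpha_j(\lambda)}$, where $\alpha_j=dg_j\circ\Phi$ is complex linear on $\Lie T$. Let $w\colon\wt Z_s\to\Lie T$ lift the map to $F_s$. Then $t_j:=g_je^{-\alpha_j(w)}$ is a single valued meromorphic function on the compactification of $P|_{Z_s}$. There
\[
\ell\circ\omega=\sum c_j\,d\log t_j+d\psi,\qquad\psi:=\sum c_j\alpha_j(w)+\sum b_ky_k.
\]
The function $\psi$ is locally meromorphic, and it increases by $\ell(\Phi(\lambda))$ around a loop of class $\lambda$.

Let $W_s$ be a smooth compact model of a component of $W|_{Z_s}$ dominating $Z_s$. On it, $\ell\circ\omega=0$. Since $d\psi$ has no residues, $\sum c_j\operatorname{div}t_j=0$. Expand the $c_j$ in a basis of the abelian group they generate. This rewrites $\sum c_j\,d\log t_j$ as $\sum c'_i\,d\log t'_i$, where the $t'_i$ are monomials in the $t_j$ and the $c'_i$ are linearly independent over $\mathbb Q$. So each $t'_i$ has no zeros or poles, and is constant. Hence $d\psi=0$ on $W_s$. The image of $\pi_1W_s$ in $\pi_1Z_s$ has finite index, so $\ell(\Phi(\Lambda_T))=0$.

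Thus $\dim\mf kx'\ge d(Z')$. Now \eqref{first} gives (e) and \eqref{second} gives (f). Finally, take $V$ open in a fiber of $M\to M''$. That fiber has finite holonomy, so $\dim\overline V=\dim V$, and (e) gives $\dim A=0$.
\end{proof}

All of our arguments need flatness, which supplies both the local action and the pluriharmonic metric. Biswas and McKay \cite{BM} expect their theorem to survive in the presence of curvature. We have no proof of the corresponding extension of our tower.

\begin{Conjecture}
Every non-uniruled Fujiki manifold with a holomorphic Cartan geometry, of any model and any curvature, has a finite unramified covering which is a smooth family of complex tori over a compact quotient of a bounded symmetric domain.
\end{Conjecture}

\end{document}
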